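\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}^{2}(\mathbb{C})}
\newcommand{\dA}{\,\mathrm{d}A}

\title{The Ky Fan isoperimetric inequality by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Discs maximize, among sets $\Omega\subset\C$ of given area, the sum of the
first $N$ eigenvalues of the Fock space Toeplitz operator with symbol
$\mathbf 1_\Omega$. Abreu deduced this from De Palma's majorization theorem,
which rests on the theory of Gaussian quantum channels. We give a short
self-contained proof. By dilating $\Omega$ and applying Bessel's inequality,
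we show that a worst violation of the bound at index $N$ would force an
equally bad one at index $N+1$. This is impossible, because discs nearly
attain the trivial bound $\min(N,|\Omega|)$ when $N$ is large. The argument
also shows that discs are the only maximizers.
\end{abstract}

\maketitle

\section{Introduction}

The Bargmann--Fock space $\Fock$ consists of the entire functions that have
finite norm for the inner product
\[
\langle F,G\rangle=\int_{\C}F(z)\overline{G(z)}\,e^{-\pi|z|^2}\dA(z),
\]
where $\mathrm{d}A$ is Lebesgue measure. It has the orthonormal basis
$e_n(z)=(\pi^n/n!)^{1/2}z^n$, $n\ge0$, and the reproducing kernel
$e^{\pi z\overline w}$. A measurable set $\Omega\subset\C$ of finite area
$|\Omega|$ determines the Toeplitz operator
\begin{equation}\label{eq:T}
T_\Omega F(z)=\int_\Omega F(w)\,e^{\pi z\overline w}\,e^{-\pi|w|^2}\dA(w),
\end{equation}
for which
\begin{equation}\label{eq:form}
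\langle T_\Omega F,G\rangle=\int_\Omega F(z)\overline{G(z)}\,e^{-\pi|z|^2}\dA(z).
\end{equation}
This operator is positive and has trace $|\Omega|$, so it is compact. We list
its eigenvalues as $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ and study
the \emph{Ky Fan norms}
\[
\sigma_N(\Omega)=\lambda_1(\Omega)+\dots+\lambda_N(\Omega).
\]

Nicola and Tilli \cite{NT} showed that discs maximize $\sigma_1$ when the area
is prescribed. Nicola, Riccardi and Tilli extended this to every $\sigma_N$
within the class of radial sets \cite{NRT1}. They also proved that the
unrestricted problem has a maximizer, and conjectured that discs are optimal
\cite{NRT2}. Abreu \cite{Abreu} confirmed the conjecture, and our purpose is
to give an elementary proof of his theorem. Put $D_s=\{z\in\C:\pi|z|^2<s\}$.

\begin{theorem}[Abreu]\label{thm:main}
For every measurable $\Omega\subset\C$ of area $s<\infty$ and every $N\ge1$,
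\begin{equation}\label{eq:main}
\sigma_N(\Omega)\le\sigma_N(D_s)=N-e^{-s}\sum_{k=0}^{N-1}(N-k)\frac{s^k}{k!}.
\end{equation}
Every disc of area $s$ gives equality.
\end{theorem}

Whether other sets can give equality is recorded as an open question in
\cite[Remark~1]{Abreu} and in \cite{Zhang}. Our proof yields the answer with
little extra work.

\begin{theorem}\label{thm:unique}
If $0<|\Omega|<\infty$ and equality holds in \eqref{eq:main} for some $N\ge1$,
then $\Omega$ is a disc up to a null set.
\end{theorem}

To prove Theorem~\ref{thm:main}, we take a bounded set $\Omega$ and maximize
the ratio of the two sides of \eqref{eq:main} over all indices $N$ and all
dilates of $\Omega$. If the ratio exceeds $1$ somewhere, the trivial bound
$\sigma_N(\Omega)\le\min(N,|\Omega|)$ shows that the maximum is attained, and
only at finitely many indices. But the first order condition in the dilation
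parameter shows that a maximum at index $N$ is also a maximum at index $N+1$.
Apart from the spectral theorem, the tools are Bessel's inequality, the
commutation relation between $\mathrm{d}/\mathrm{d}z$ and $z$, and Stirling's
formula.

\subsection{Previous related work}

The proof in \cite{Abreu} is the last of three steps. First, De Palma,
Trevisan and Giovannetti \cite{DTG} proved a majorization theorem for Gaussian
quantum channels. They treated the attenuator semigroup by differential
inequalities, after reducing to finite dimension and simple spectrum, and
passed to the amplifier by duality. Second, De Palma \cite[Theorem~5]{DP}
transferred this theorem to Husimi functions through a limit of infinite
amplification, controlled by two Berezin--Lieb inequalities and Klein's
inequality. Third, Abreu combined De Palma's theorem with Ky Fan's principle
and the bathtub principle. An analogue on the sphere, also based on an
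amplification channel, is given in \cite{AbreuSphere}.

We use none of these results, but one idea comes from \cite{DTG}. The
attenuator with parameter $\eta$ sends $T_\Omega$ to
$\eta^{-1}T_{\sqrt\eta\,\Omega}$. Under this identification,
Proposition~\ref{prop:dilation} below is the differential inequality for
partial sums of eigenvalues in \cite[Section~VI]{DTG}, and we prove it
directly in the form we need. The simplification comes from applying it to
$T_\Omega$ itself and closing the argument with a maximum principle in the
index and the area. No channel or semiclassical limit is then needed, and no
eigenvalue is differentiated. De Palma's theorem becomes a consequence
(Remark~\ref{rem:DP}).

For $N=1$, Theorems~\ref{thm:main} and~\ref{thm:unique} are due to Nicola and
Tilli \cite{NT}, who used the coarea formula and the classical isoperimetric
inequality. For radial sets both are in \cite{NRT1}. Zhang \cite{Zhang} proved
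by a perturbation argument that only discs maximize
$\lambda_1+\delta\lambda_2$ when $\delta>0$ is small in terms of the area.

\subsection{Outline of the paper}

Section~\ref{sec:kyfan} collects standard facts about $\sigma_N$ and about
discs. Section~\ref{sec:dilation} contains the dilation inequality, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The
equality case is treated separately in Section~\ref{sec:equality}.

\section{The Ky Fan norm and the disc}\label{sec:kyfan}

\subsection{Ky Fan's principle}

Theorem~\ref{thm:main} is trivial for null sets, so let $0<|\Omega|<\infty$
and write $\lambda_k=\lambda_k(\Omega)$. A nonzero entire function has at most
countably many zeros, so $T_\Omega$ is injective by \eqref{eq:form}. Hence all
$\lambda_k$ are positive, and there is an orthonormal basis $(F_k)_{k\ge1}$
with $T_\Omega F_k=\lambda_kF_k$. Expand
$\langle (T_\Omega-\lambda_{N+1}I)G,G\rangle$ in this basis and discard the
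terms with $k>N$, which are nonpositive. This gives, for all $G\in\Fock$,
\begin{equation}\label{eq:spectral}
\langle T_\Omega G,G\rangle\le\lambda_{N+1}\|G\|^2
+\sum_{k=1}^N(\lambda_k-\lambda_{N+1})\,|\langle G,F_k\rangle|^2 .
\end{equation}

For a subspace $V\subset\Fock$ with orthonormal basis $G_1,\dots,G_N$, set
\[
u_V(z)=e^{-\pi|z|^2}\sum_{j=1}^N|G_j(z)|^2 .
\]
This is the squared norm of the projection onto $V$ of the unit vector
$w\mapsto e^{\pi w\overline z-\pi|z|^2/2}$. So $u_V$ depends only on $V$ and
satisfies $0\le u_V\le1$. Also $\int_\C u_V\dA=N$. Summing \eqref{eq:spectral}
over $G=G_1,\dots,G_N$ and using Bessel's inequality gives Ky Fan's principle
\cite{Fan},
\begin{equation}\label{eq:kyfan}
\sigma_N(\Omega)=\max_{\dim V=N}\int_\Omega u_V\dA ,
\end{equation}
with the maximum attained at $V=\operatorname{span}\{F_1,\dots,F_N\}$. In
particular, for any sets $\Omega,\Omega'$ of finite area,
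\begin{equation}\label{eq:trivial}
\sigma_N(\Omega)\le\min(N,|\Omega|),\qquad
|\sigma_N(\Omega)-\sigma_N(\Omega')|\le|\Omega\triangle\Omega'| .
\end{equation}
The unitary Weyl operator $W_wF(z)=F(z-w)e^{\pi z\overline w-\pi|w|^2/2}$
satisfies $u_{W_wV}(z)=u_V(z-w)$. Thus $\sigma_N$ is invariant under
translations.

\subsection{The eigenvalues of a disc}

Let $p_k(s)=e^{-s}s^k/k!$ be the Poisson weights. Integration in polar
coordinates shows that $T_{D_s}$ is diagonal in the basis $(e_n)$, as found by
Daubechies \cite{Daubechies}, with strictly decreasing eigenvalues
\[
\lambda_n(D_s)=\int_0^sp_{n-1}(t)\,\mathrm{d}t=\sum_{k\ge n}p_k(s),
\qquad n\ge1,\ s>0.
\]
Write $m_N(s)=\sigma_N(D_s)$. Summing over $n\le N$, we obtain
\[
m_N(s)=\sum_{k\ge0}\min(k,N)\,p_k(s),\qquad m_N'(s)=\sum_{k<N}p_k(s).
\]
The first formula is the closed expression in \eqref{eq:main}. Since
$sp_{k-1}(s)=kp_k(s)$, the second gives $sm_N'(s)=\sum_{k\le N}kp_k(s)$, and so
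\begin{equation}\label{eq:disc}
m_N(s)=s\,m_N'(s)+N\lambda_{N+1}(D_s).
\end{equation}
The right side equals $s\sum_{k<N}p_k(s)+N\sum_{k>N}p_k(s)$. Therefore
\begin{equation}\label{eq:almost}
m_N(s)\ge\bigl(1-p_N(s)\bigr)\min(N,s).
\end{equation}

\section{The dilation inequality}\label{sec:dilation}

For a general set, the identity \eqref{eq:disc} survives as an inequality.

\begin{proposition}\label{prop:dilation}
Let $\Omega$ be a bounded measurable set of positive area, let
$V=\operatorname{span}\{F_1,\dots,F_N\}$, and put
$h(t)=\int_{\sqrt t\,\Omega}u_V\dA$ for $t>0$. Then $h$ is differentiable and
\begin{equation}\label{eq:dilation}
h'(1)\ge\sigma_N(\Omega)-N\lambda_{N+1}(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Omega$ is bounded and $\lambda_j>0$, formula \eqref{eq:T} shows that
$F_j=\lambda_j^{-1}T_\Omega F_j$ is of exponential type, that is,
$|F_j(z)|\le Ce^{C|z|}$ for some $C$. Entire functions of exponential type
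belong to $\Fock$, and their class is preserved by the operators
\[
aF=\pi^{-1/2}F',\qquad a^*F=\pi^{1/2}zF .
\]
From $ae_n=\sqrt n\,e_{n-1}$ and $a^*e_n=\sqrt{n+1}\,e_{n+1}$ we get, for $F$
and $G$ in this class,
\begin{equation}\label{eq:ccr}
\langle a^*F,G\rangle=\langle F,aG\rangle,\qquad
\|a^*F\|^2=\|aF\|^2+\|F\|^2 .
\end{equation}

A change of variables gives
\[
h(t)=\sum_{j=1}^N\int_\Omega t\,|F_j(\sqrt t\,z)|^2e^{-\pi t|z|^2}\dA(z).
\]
The integrand is smooth and $\Omega$ is bounded, so we may differentiate under
the integral sign:
\[
h'(1)=\sum_{j=1}^N\int_\Omega\Bigl(|F_j|^2
+\operatorname{Re}\bigl(zF_j'\overline{F_j}\bigr)
-\pi|zF_j|^2\Bigr)e^{-\pi|z|^2}\dA .
\]
By \eqref{eq:form} and \eqref{eq:ccr}, the middle term contributes
$\operatorname{Re}\langle a^*aF_j,T_\Omega F_j\rangle=\lambda_j\|aF_j\|^2$.
Thus
\begin{equation}\label{eq:derivative}
h'(1)=\sigma_N(\Omega)+\sum_{j=1}^N\lambda_j\|aF_j\|^2
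-\sum_{j=1}^N\langle T_\Omega a^*F_j,a^*F_j\rangle .
\end{equation}
Write $\lambda=\lambda_{N+1}$. We apply \eqref{eq:spectral} with $G=a^*F_j$,
then \eqref{eq:ccr}, and then Bessel's inequality in the form
$\sum_{j\le N}|\langle F_j,aF_k\rangle|^2\le\|aF_k\|^2$:
\begin{align*}
\sum_{j=1}^N\langle T_\Omega a^*F_j,a^*F_j\rangle
&\le\lambda\sum_{j=1}^N\bigl(1+\|aF_j\|^2\bigr)
+\sum_{k=1}^N(\lambda_k-\lambda)\sum_{j=1}^N|\langle F_j,aF_k\rangle|^2\\
&\le N\lambda+\sum_{k=1}^N\lambda_k\|aF_k\|^2 .
\end{align*}
Inserting this in \eqref{eq:derivative} proves \eqref{eq:dilation}.
\end{proof}

Comparison with \eqref{eq:disc} lets us pass from the index $N$ to $N+1$.

\begin{proposition}\label{prop:contact}
Let $\Omega$ be a bounded measurable set of area $s>0$, and let $c>0$. Suppose
that $\sigma_N(\sqrt t\,\Omega)\le c\,m_N(ts)$ for all $t>0$, with equality at
$t=1$. Then
\[
\lambda_{N+1}(\Omega)\ge c\,\lambda_{N+1}(D_s).
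\]
\end{proposition}

\begin{proof}
By \eqref{eq:kyfan}, $h(t)\le\sigma_N(\sqrt t\,\Omega)\le c\,m_N(ts)$, with
equality at $t=1$. The two outer functions are differentiable, so their
derivatives agree at $t=1$. By \eqref{eq:disc},
\begin{equation}\label{eq:contact}
h'(1)=c\,s\,m_N'(s)=\sigma_N(\Omega)-cN\lambda_{N+1}(D_s).
\end{equation}
Now apply \eqref{eq:dilation}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The value for $D_s$ and translation invariance were established in
Section~\ref{sec:kyfan}, so only the inequality remains. By
\eqref{eq:trivial} and the continuity of $m_N$, it suffices to prove it for
the sets $\Omega\cap D_r$ and let $r\to\infty$. We may therefore assume that
$\Omega$ is bounded and has positive area. Let
$\Omega_t=\sqrt{t/|\Omega|}\;\Omega$ be its dilate of area $t$, and define
\[
R(N,t)=\frac{\sigma_N(\Omega_t)}{m_N(t)},\qquad
(N,t)\in\{1,2,\dots\}\times(0,\infty).
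\]
Dilation is continuous in $L^1(\C)$, so $R$ is continuous by
\eqref{eq:trivial}. We must show that $R\le1$.

Suppose that $R$ takes a value $c_0>1$. By \eqref{eq:trivial} and
\eqref{eq:almost},
\[
R(N,t)\le\frac1{1-p_N(t)},
\]
so the closed set $\{R\ge c_0\}$ is contained in $\{p_N(t)\ge1-1/c_0\}$. The
latter set is compact. Indeed, $p_N(t)\le p_N(N)\le(2\pi N)^{-1/2}$ by
Stirling's formula, and for each $N\ge1$ we have $p_N(t)\to0$ as $t\to0$ and
as $t\to\infty$. Hence $R$ attains a maximum $c>1$, and we can choose a
maximum point $(N,t_0)$ with $N$ as large as possible.

Proposition~\ref{prop:contact} applies to $\Omega_{t_0}$ and gives
\[
\sigma_{N+1}(\Omega_{t_0})=\sigma_N(\Omega_{t_0})+\lambda_{N+1}(\Omega_{t_0})
\ge c\,m_N(t_0)+c\,\lambda_{N+1}(D_{t_0})=c\,m_{N+1}(t_0).
\]
So $(N+1,t_0)$ is also a maximum point, contrary to the choice of $N$. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{sec:equality}

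Suppose that $\sigma_N(\Omega)=m_N(s)$, where $s=|\Omega|>0$. Put
$V=\operatorname{span}\{F_1,\dots,F_N\}$ and $u=u_V$.

\emph{Step 1: $\Omega$ is a bounded superlevel set.} By \eqref{eq:kyfan} and
Theorem~\ref{thm:main}, $\Omega$ maximizes $\int_Eu\dA$ among sets $E$ of area
$s$. Let $\tau$ be the essential supremum of $u$ on $\C\setminus\Omega$. It is
positive because $u>0$ almost everywhere. Up to null sets,
\begin{equation}\label{eq:level}
\{u>\tau\}\subset\Omega\subset\{u\ge\tau\},
\end{equation}
since otherwise exchanging a piece of $\Omega$ for a piece of its complement
would increase the integral. For every $F\in\Fock$, the function
$|F(z)|^2e^{-\pi|z|^2}$ tends to $0$ at infinity. This is clear for
polynomials, and follows in general by density from the bound
$|F(z)|^2e^{-\pi|z|^2}\le\|F\|^2$. Thus, after removing a null set, $\Omega$
is bounded.

\emph{Step 2: equality holds in \eqref{eq:dilation}.} By
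Theorem~\ref{thm:main}, Proposition~\ref{prop:contact} applies with $c=1$ and
gives $\lambda_{N+1}\ge\lambda_{N+1}(D_s)$. Theorem~\ref{thm:main} at index
$N+1$ gives the reverse inequality. So $\lambda_{N+1}=\lambda_{N+1}(D_s)$, and
\eqref{eq:contact} shows that \eqref{eq:dilation} is an equality. Moreover
$\sigma_{N+1}(\Omega)=m_{N+1}(s)$, so the same reasoning yields
$\lambda_{N+2}=\lambda_{N+2}(D_s)$. Finally, $\lambda_N\ge\lambda_N(D_s)$, by
Theorem~\ref{thm:main} at index $N-1$ if $N>1$ and by assumption if $N=1$.
Hence
\[
\lambda_N>\lambda_{N+1}>\lambda_{N+2}.
\]

\emph{Step 3: identification of $V$.} Both estimates in the proof of
Proposition~\ref{prop:dilation} must be equalities. Since
$\lambda_N>\lambda_{N+1}$, equality in Bessel's inequality gives $aF_k\in V$
for all $k\le N$. Since $\lambda_{N+1}>\lambda_{N+2}$, equality in
\eqref{eq:spectral} gives $a^*F_j\in V\oplus\C F_{N+1}$ for all $j\le N$. In
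other words, $V$ is invariant under differentiation and $\dim(V+zV)\le N+1$.

Let $\chi(x)=\prod_{i=1}^r(x-b_i)^{n_i}$, with distinct $b_i$, be the
characteristic polynomial of $\mathrm{d}/\mathrm{d}z$ on $V$. By the
Cayley--Hamilton theorem, $V$ lies in the solution space of
$\chi(\mathrm{d}/\mathrm{d}z)F=0$. Both spaces have dimension $N$, so
\[
V=\operatorname{span}\{z^ke^{b_iz}:1\le i\le r,\ 0\le k<n_i\}.
\]
Then $\dim(V+zV)=N+r$, which forces $r=1$. Writing $b_1=\pi\overline w$, we
find that $V=W_w\operatorname{span}\{e_0,\dots,e_{N-1}\}$, and so
\[
u(z)=\sum_{k<N}p_k\bigl(\pi|z-w|^2\bigr).
\]
The derivative of $\sum_{k<N}p_k$ is $-p_{N-1}$, so $u$ is a strictly
decreasing function of $|z-w|$. By \eqref{eq:level}, $\Omega$ is a disc
centered at $w$, up to a null set. \qed

\begin{remark}\label{rem:DP}
De Palma's theorem \cite[Theorem~5]{DP} follows from Theorem~\ref{thm:main}.
Let $(G_n)_{n\ge1}$ be orthonormal, and let $r_1\ge r_2\ge\cdots\ge0$ have sum
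$1$. Put $Q=\sum_nr_n|G_n|^2e^{-\pi|z|^2}$, and define $Q^\downarrow$ in the
same way with $e_{n-1}$ in place of $G_n$. Then
$Q=\sum_N(r_N-r_{N+1})u_{V_N}$, where
$V_N=\operatorname{span}\{G_1,\dots,G_N\}$. If $\tau>0$ and $\{Q>\tau\}$ has
area $s$, then \eqref{eq:kyfan} and Theorem~\ref{thm:main} give
\begin{align*}
\int_\C(Q-\tau)_+\dA&\le\sum_{N\ge1}(r_N-r_{N+1})\,m_N(s)-\tau s\\
&=\int_{D_s}(Q^\downarrow-\tau)\dA\le\int_\C(Q^\downarrow-\tau)_+\dA .
\end{align*}
A convex $\Phi\in C^1([0,1])$ with $\Phi(0)=0$ can be written as
$\Phi(x)=\Phi'(0)x+\int_0^1(x-\tau)_+\,\mathrm{d}\Phi'(\tau)$. Since $Q$ and
$Q^\downarrow$ both have integral $1$, we conclude that
$\int_\C\Phi(Q)\dA\le\int_\C\Phi(Q^\downarrow)\dA$.
\end{remark}

\end{document}
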